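# A Short Convergence Proof for Heuristic Search in Stochastic Games with Neural Perception

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-sided neuro-symbolic partially observable stochastic games (NS-POSGs) model an agent that sees a continuous environment through a classifier and faces a fully informed opponent. Yan, Santos, Norman, Parker and Kwiatkowska proposed an algorithm for these games, one-sided NS-HSVI. Their main theorem says that, from any initial belief, it stops with bounds on the value that are at most $\varepsilon$ apart. We give a short analysis that uses no fixed-point characterisation of the value and no infinite-dimensional minimax theorem. The bounds are valid for every initial belief, and the algorithm stops from every discrete one, including all particle-based beliefs. Some restriction is unavoidable: the theorem as printed is false, and we give a game on the unit interval where the algorithm runs forever from the uniform belief. After one change, to the distance used in the upper bound, our proof gives the full statement for every initial belief.

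## 1 Introduction

*One-sided partially observable stochastic games* describe an agent with imperfect information playing against an adversary that sees everything. A standard way to approximate their values is *heuristic search value iteration* (HSVI) [5,9]. It keeps a lower and an upper bound on the value function and improves them along simulated sequences of beliefs.

Yan et al. [10] carried this approach over to continuous environments observed through neural classifiers. Their main result [10, Theorem 4] asserts that, for every initial belief and every $\varepsilon>0$, their algorithm stops and returns an interval of length at most $\varepsilon$ containing the value.

Their proof first establishes convexity and continuity of the value. It then identifies two dynamic programming operators by means of Sion's minimax theorem, shows that the value is their unique fixed point, and deduces that the bounds are valid. Some of these steps are imported from [5,11]. Termination is derived by packing balls into the belief space, which is asserted to be compact.

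This last assertion fails. The balls are taken in total variation, in which any two distinct point masses are at the maximum possible distance.

**Contributions.** We replace this development by two invariants and one limit argument. The only external results about games or control that we use are the minimax theorem for finite matrices and Blackwell's theorem on discounted Markov decision processes (MDPs). We prove the following.

- The unmodified algorithm has valid bounds for every initial belief, and stops whenever that belief is discrete (Theorem 1). This includes the particle-based beliefs for which [10] specifies and implements the computations.
- With a smaller distance in the upper bound, the same proof gives the full conclusion for every initial belief (Theorem 2).
- With the original distance, the algorithm can fail to stop from a uniform belief, however ties are broken (Theorem 3). So we do not prove [10, Theorem 4] literally as printed, and no such proof exists.

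**Related work.** HSVI and its depth bound are due to Smith and Simmons [9]. The closest earlier analysis is that of Horák et al. [5] for finite one-sided games, which [10] follows. It too passes through a fixed-point theorem and a packing argument, which is valid in finite dimension. Packing is also used for general zero-sum games [3], and the algorithm of [5] has recently been extended to constrained actions [6].

We borrow several ingredients. Values of strategies and their composition come from [5], and mixing strategies is Kuhn's construction [7]. The comparison of two stage games in Lemma 2 appears in [5,10]. That HSVI lower bounds are secured by strategies is known from work on strategy extraction [5,9,12]; here it serves as the proof of validity. Uniform convergence of monotone Lipschitz bounds is a standard tool in dual dynamic programming, see Akian et al. [1]. We combine it with a choice of depth based on path probabilities. The distance in Theorem 2 is in the spirit of the bisimulation metrics of Ferns et al. [4].

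## 2 Background

We recall the parts of the model of [10] that we need. All sets, functions and strategies are Borel measurable, and $\mathbb P(X)$ is the set of probability measures on $X$.

**One-sided NS-POSGs.** The state space is $S\subseteq S_1\times S_E$. Here $S_E\subseteq\mathbb R^e$ is the environment, and $S_1$ is the finite set of pairs of a local state and a percept. We call the first component $z(s)\in S_1$ of a state its *observation*, and put $S^z=\{s: z(s)=z\}$.

In state $s$, the agents simultaneously choose a joint action $a=(a_1,a_2)$ from the finite set $A=A_1\times A_2$. Agent 1 receives a bounded reward $r(s,a)$, and the next state is drawn from a finitely supported distribution $\delta(s,a)$. Agent 1 sees only the observations and its own actions. Agent 2 sees the states and all past actions. They use behaviour strategies to maximise and minimise, respectively, the expected total reward $Y$, discounted by $\beta\in(0,1)$.

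Let $L=\min r/(1-\beta)$ and $U=\max r/(1-\beta)$, and exclude the trivial case $L=U$. Let $\mathcal B$ be the set of functions $S\to[L,U]$.

**Partitions.** A *finite connected partition* (FCP) divides $S$ into finitely many connected regions. As in [10], any two FCPs are taken to have a common refinement. A function is *piecewise constant* (PWC) if it is constant on the regions of some FCP. The classifier supplies a *perception FCP* $\Phi_P$, on whose regions $z$ is constant. We use the following part of [10, Assumption 1], in the form in which it is applied there.

**Assumption 1 (Pre-images).** *Every FCP $\Phi'$ has a pre-image FCP, on whose regions the functions $s\mapsto r(s,a)$ and $s\mapsto\delta(s,a)(\phi')$ are constant for all $a\in A$ and $\phi'\in\Phi'$.*

**Beliefs and values.** A *belief* is a measure $b\in\mathbb P(S)$ concentrated on one set $S^z$, and $S_B$ is the set of beliefs. A belief is *discrete* if it is concentrated on a countable set, and *particle-based* if on a finite set. We write $\langle g,b\rangle=\int g\,db$ and
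$$V^\star(b)=\sup\nolimits_{\sigma_1}\inf\nolimits_{\sigma_2}\mathbb E_b^{\sigma_1,\sigma_2}[Y].$$
This is the value of the game when the game is determined, which [10] assumes and we do not need. The distance between beliefs in [10] is the scaled total variation
$$K(b,b')=(U-L)\sup\nolimits_{E\subseteq S}|b(E)-b'(E)|=\sup\nolimits_{g\in\mathcal B}|\langle g,b\rangle-\langle g,b'\rangle|. \tag{1}$$

**Stage games.** Fix a belief $b$ and stage strategies $u_1\in\mathbb P(A_1)$ and $u_2:S\to\mathbb P(A_2)$. A *branch* is a pair $c=(a_1,z)\in C=A_1\times S_1$. Let $P_c$ be the probability that agent 1 plays $a_1$ and then observes $z$. Let $b^c$ be the resulting posterior, which does not depend on $u_1$. Any term multiplied by $P_c=0$ is read as zero. For $V:S_B\to\mathbb R$, set
$$J_V(u_1,u_2)=\mathbb E_{b,u_1,u_2}[r]+\beta\sum\nolimits_c P_cV(b^c),\qquad [TV](b)=\max_{u_1}\inf_{u_2}J_V(u_1,u_2).$$

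## 3 Values of Strategies

We work with what individual strategies guarantee. For a strategy $\sigma$ of agent 1, let
$$w_\sigma(s)=\inf\nolimits_{\sigma_2}\mathbb E_s^{\sigma,\sigma_2}[Y],$$
and let $W$ be the set of all these functions.

**Definition 1 (Backup).** For $u_1\in\mathbb P(A_1)$ and $\bar\alpha=(\alpha^c)_{c\in C}\in\mathcal B^C$, the *backup* is $f_{u_1,\bar\alpha}=\min_{a_2}f_{u_1,\bar\alpha,a_2}$, where
$$f_{u_1,\bar\alpha,a_2}(s)=\sum_{a_1}u_1(a_1)\Big(r(s,a)+\beta\sum_{s'}\delta(s,a)(s')\,\alpha^{a_1,z(s')}(s')\Big),\qquad a=(a_1,a_2).$$

A backup lies in $\mathcal B$ and is monotone in $\bar\alpha$. Conditioning on the branch gives
$$H(u_1,\bar\alpha,u_2):=\int\sum_{a_2}u_2(a_2\mid s)f_{u_1,\bar\alpha,a_2}(s)\,b(ds)=\mathbb E_{b,u_1,u_2}[r]+\beta\sum_cP_c\langle\alpha^c,b^c\rangle. \tag{2}$$
Minimising state by state gives
$$\min\nolimits_{u_2}H(u_1,\bar\alpha,u_2)=\langle f_{u_1,\bar\alpha},b\rangle. \tag{3}$$

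Proofs of the next lemma and of all later statements are in the appendices.

**Lemma 1 (Strategy values).**

(a) *$W\subseteq\mathcal B$, and $V^\star(b)=\sup_{w\in W}\langle w,b\rangle$ for every belief $b$.*

(b) *On each $S^z$, each $w\in W$ equals a backup $f_{u_1,\bar w}$ with $\bar w\in W^C$. Conversely, every such backup belongs to $W$.*

(c) *Every convex combination of members of $W$ lies pointwise below a member of $W$.*

## 4 Convergence of One-Sided NS-HSVI

### 4.1 Bounds and Updates

**Representation.** The algorithm stores a finite set $\Gamma\subseteq\mathcal B$ of PWC functions and a finite set $\Upsilon$ of belief-value points $(b_i,y_i)$. These define
$$V_{lb}(b)=\max_{\alpha\in\Gamma}\langle\alpha,b\rangle,\qquad V_{ub}(b)=\inf_\lambda\Big(\sum\nolimits_i\lambda_iy_i+K_{ub}\big(b,\textstyle\sum_i\lambda_ib_i\big)\Big),$$
where $\lambda$ ranges over probability vectors on the stored points with the same observation as $b$. The *gap* is $G=V_{ub}-V_{lb}$.

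Initially $\Gamma=\{\alpha_0\}$, where $\alpha_0$ is the constant $L$ or a PWC member of $W$, such as the value of the uniform strategy used in [5]. The initial points of $\Upsilon$ satisfy $y_i\ge V^\star(b_i)$, and there is at least one for each observation.

We call $K_{ub}$ *admissible* if it is a pseudometric and
$$|\langle g,b\rangle-\langle g,b'\rangle|\le K_{ub}(b,b')\quad\text{for all beliefs }b,b' \tag{4}$$
whenever $g$ belongs to $W$ or is ever placed in $\Gamma$. The conditions in [10] amount to $K_{ub}$ being a pseudometric with $K_{ub}\ge K$, so they imply admissibility by (1). The choice made there is $K_{ub}=K$.

**Updates.** The procedure $\mathit{Update}(b)$ chooses $(u_1,\bar\alpha)\in\mathbb P(A_1)\times\mathrm{Conv}(\Gamma)^C$ to maximise $\langle f_{u_1,\bar\alpha},b\rangle$; in [10] this is done by a linear program. It sets $\alpha^\star=f_{u_1,\bar\alpha}$ on the regions of $\Phi_P$ of positive $b$-measure, and $\alpha^\star=L$ elsewhere. It computes $y^\star=[TV_{ub}](b)$, and adds $\alpha^\star$ to $\Gamma$ and $(b,y^\star)$ to $\Upsilon$.

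Exploration uses two strategies, both computed before the update. They are an optimal strategy $u_1^{ub}$ of agent 1 in the stage game $J_{V_{ub}}$, and an optimal strategy $u_2^{lb}$ of agent 2 in the stage game $J_{V_{lb}}$. The other halves of the two minimax profiles computed in [10] do not affect the run.

**Lemma 2 (One update).** *The maximiser above and the strategies $u_1^{ub},u_2^{lb}$ exist, and $\alpha^\star$ is PWC. However they are chosen, the gaps $G$ before and $G'$ after $\mathit{Update}(b)$ satisfy*
$$G'(b)\le\beta\sum\nolimits_cP_c\,G(b^c),$$
*where $P_c$ and $b^c$ are taken under $(u_1^{ub},u_2^{lb})$.*

Validity follows from two invariants. Each stored function lies below a member of $W$, and no member of $W$ exceeds a stored point.

**Lemma 3 (Valid bounds).** *If $K_{ub}$ is admissible, then $V_{lb}\le V^\star\le V_{ub}$ on $S_B$ after any sequence of updates.*

### 4.2 Termination

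Fix $\varepsilon>0$ and $\eta\in(0,(1-\beta)\varepsilon)$; in the notation of [10], $\eta=2(U-L)\bar\varepsilon$. Define thresholds by
$$\rho(0)=\varepsilon,\qquad \beta\rho(t+1)=\rho(t)-\eta.$$
They increase to infinity, since $\rho(t)-\frac{\eta}{1-\beta}=\beta^{-t}\big(\varepsilon-\frac{\eta}{1-\beta}\big)$.

> **Algorithm 1 (One-sided NS-HSVI [10]).**
> While $G(b^{init})>\varepsilon$, call $\mathit{Explore}(b^{init},0)$. Then return $V_{lb}$ and $V_{ub}$.
>
> $\mathit{Explore}(b,t)$:
> 1. Compute $u_1^{ub}$ and $u_2^{lb}$ at $b$, and the resulting $P_c$ and $b^c$.
> 2. Run $\mathit{Update}(b)$.
> 3. Choose a branch $c$ maximising $e_c=P_c\,\big(G(b^c)-\rho(t+1)\big)$.
> 4. If $e_c>0$, call $\mathit{Explore}(b^c,t+1)$ and then run $\mathit{Update}(b)$.

A *trial* is one iteration of the while loop. The *weight* of a sequence of successive posteriors is the product of its branch probabilities. Let $R(t,p)$ be the set of beliefs that can be reached from $b^{init}$ in $t$ steps with weight at least $p$, under any stage strategies.

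**Lemma 4 (Termination).** *Let $K_{ub}$ be admissible and bounded. If $R(t,p)$ is totally bounded under $K_{ub}$ for all $t\ge0$ and $p>0$, then Algorithm 1 stops.*

The proof looks at the greatest depth that is visited infinitely often with weight bounded away from zero. There, both the effect of an update and the positive part of each $e_c$ tend to zero. Lemma 2 then gives $\rho(t)\le\beta\rho(t+1)$, which is false.

This argument also deals with the order of steps 2 and 3. Step 3 tests the gap after the update, whereas $\alpha^\star$ and $y^\star$ are computed from the bounds before it. The proof in [10] does not distinguish the two.

**Theorem 1 (One-sided NS-HSVI).** *Let $K_{ub}=K$ and $\varepsilon>0$. For every $b^{init}\in S_B$, Algorithm 1 maintains $V_{lb}\le V^\star\le V_{ub}$. If $b^{init}$ is discrete, then the algorithm stops, and on stopping*
$$V_{lb}(b^{init})\le V^\star(b^{init})\le V_{ub}(b^{init})\le V_{lb}(b^{init})+\varepsilon. \tag{5}$$
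*The same holds for every bounded pseudometric $K_{ub}\ge K$ that is continuous in total variation.*

### 4.3 Arbitrary Initial Beliefs

The distance $K$ tests beliefs against all of $\mathcal B$, but (4) involves far fewer functions. Put $\Phi_0=\Phi_P$, and let $\Phi_{k+1}$ be a pre-image FCP of $\Phi_k$ that also refines $\Phi_k$.

**Definition 2 (Partition distance).** A function in $\mathcal B$ is *$k$-flat* if it varies by at most $\beta^k(U-L)$ on each region of $\Phi_k$. Let $\mathcal B_\Phi$ be the set of functions that are $k$-flat for every $k\ge0$, and let
$$K_\Phi(b,b')=\sup\nolimits_{g\in\mathcal B_\Phi}|\langle g,b\rangle-\langle g,b'\rangle|.$$

**Lemma 5 (Partition distance).** *$K_\Phi$ is admissible and, for every $k$,*
$$K_\Phi(b,b')\le(U-L)\Big(\beta^k+\tfrac12\sum\nolimits_{\phi\in\Phi_k}|b(\phi)-b'(\phi)|\Big). \tag{6}$$

**Theorem 2 (Arbitrary beliefs).** *Let $K_{ub}=K_\Phi$. For every $b^{init}\in S_B$ and every $\varepsilon>0$, Algorithm 1 stops and (5) holds.*

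Since $K_\Phi\le K$, this choice drops the requirement $K_{ub}\ge K$ of [10]. We make no claim about the cost of evaluating $K_\Phi$, but one can avoid evaluating it. Move the mass that $b^{init}$ gives to each region of $\Phi_k$ onto one point of that region. By Lemmas 1(a) and 5, this changes $V^\star$ by at most $\beta^k(U-L)$. Theorem 1 then applies to the resulting particle-based belief.

## 5 A Non-Terminating Instance

We now show that discreteness cannot be removed from Theorem 1.

**The game.** Let $S_E=[0,1]$, with uniform distribution $\nu$. Define
$$F(x)=2x,\ \ h_0(x)=1\quad(x<\tfrac12),\qquad F(x)=2x-1,\ \ h_0(x)=-1\quad(x\ge\tfrac12).$$
Put $h_n=h_0\circ F^n$, which reads binary digit $n+1$ of $x$.

There is a single percept, $\beta=\frac12$, $A_1=\{1,-1\}$ and $A_2=\{\mathit{keep},\mathit{flip}\}$. There are three local states.

- In $\mathit{start}$, the environment moves to $x'=x$ under $\mathit{keep}$ and to $x'=1-x$ under $\mathit{flip}$. The reward is $-\frac{15}{32}h_0(x')$. The next local state is $\mathit{shift}$ with probability $\frac{15}{16}$ and $\mathit{sink}$ otherwise.
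- In $\mathit{shift}$, the environment moves to $F(x)$ and the local state is unchanged. The reward is $a_1\big(2+h_0(x)-\frac12h_1(x)\big)$.
- In $\mathit{sink}$, nothing moves and the reward is $0$.

Thus $L=-7$ and $U=7$. The initial belief is $(\mathit{start},\nu)$.

**Initialisation.** The function $\alpha_0$ may be $L$ or the value of the uniform strategy. Each initial point of $\Upsilon$ may be any belief with the value $U$, or a particle-based belief with any valid bound at most $U$. This covers the trivial bounds, and also perfect-information values as in [5] at any finite set of states.

**Theorem 3 (Non-termination).** *This game is determined and satisfies [10, Assumption 1]. With $K_{ub}=K$, $\varepsilon=\frac1{16}$ and any initialisation above, Algorithm 1 never stops, for every $\eta$ and every way of breaking ties.*

In each trial, the lower bound leads agent 2 to fix a new binary digit of $x$. The resulting belief in $\mathit{shift}$ is far in total variation from every mixture of those visited before, so its gap is large. The search therefore never turns to $\mathit{sink}$, whose gap keeps the initial gap above $\varepsilon$.

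## 6 Conclusions

The validity of one-sided NS-HSVI follows directly from what strategies guarantee, and its termination from uniform convergence on the beliefs of non-negligible weight. This confirms the guarantee of [10] in the particle-based setting of its experiments. For general beliefs the guarantee fails with total variation and holds with the partition distance. It would be useful to obtain explicit bounds on the number of trials in terms of the partitions $\Phi_k$.

## A Proofs of Main Results

We use two classical theorems.

- Every finite matrix game has a saddle point in mixed strategies [8].
- In a discounted MDP with a Borel state space, finitely many actions and bounded rewards, the optimal value is Borel and satisfies the one-step optimality equation. A single policy attains it from all states [2].

**Proof of Lemma 1.** Fix $\sigma$. Agent 2 then controls an MDP whose states are pairs $(\pi,s)$, where $\pi$ is agent 1's action-observation history. By Blackwell's theorem, $w_\sigma\in\mathcal B$ and one reply is optimal from every $s$. Hence $\inf_{\sigma_2}\mathbb E_b^{\sigma,\sigma_2}[Y]=\langle w_\sigma,b\rangle$, which gives (a).

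For (b), the optimality equation at the initial history $z$ reads $w_\sigma=f_{\sigma(z),\bar w}$ on $S^z$. Here $w^{a_1,z'}$ is the value of the continuation strategy $\pi\mapsto\sigma(z,a_1,\pi)$. Conversely, given $u_1$ and $\bar w=(w_{\sigma^c})_c$, let $\sigma$ play $u_1$ first and follow $\sigma^c$ after branch $c$. The same equation gives $w_\sigma=f_{u_1,\bar w}$.

For (c), take strategies $\sigma^i$ with weights $p_i$. Let $q_i(\pi)$ be the product of the probabilities that $\sigma^i$ assigns to the actions in $\pi$. Set
$$\sigma(\pi)=\frac{\sum_ip_iq_i(\pi)\,\sigma^i(\pi)}{\sum_ip_iq_i(\pi)},$$
choosing arbitrarily if the denominator vanishes. The corresponding product for $\sigma$ telescopes to $\sum_ip_iq_i(\pi)$. The probability of a finite play is this product times a factor that does not depend on agent 1's strategy. So, for all $s$ and $\sigma_2$,
$$\mathbb E_s^{\sigma,\sigma_2}[Y]=\sum\nolimits_ip_i\,\mathbb E_s^{\sigma^i,\sigma_2}[Y]\ge\sum\nolimits_ip_i\,w_{\sigma^i}(s).\qquad\square$$

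**Proof of Lemma 2.** Take an FCP that refines $\Phi_P$ and on whose regions all members of $\Gamma$ are constant. Let $\Phi$ be its pre-image FCP. Every $f_{u_1,\bar\alpha,a_2}$ with $\bar\alpha\in\mathrm{Conv}(\Gamma)^C$ is constant on the regions of $\Phi$, so $\alpha^\star$ is PWC.

Consider the matrix game with payoff $H$, rows $A_1\times\Gamma^C$ and columns $A_2^\Phi$. Its mixed rows give exactly the payoffs of the pairs $(u_1,\bar\alpha)$: take $u_1$ to be the marginal, and $\alpha^{a_1,z}$ the conditional mean given $a_1$. Its mixed columns give exactly the payoffs of the strategies $u_2$, since $H$ depends only on the $b$-averages of $u_2$ over the regions of $\Phi$. So $H$ has a saddle point.

By (3), its value is $\max_{u_1,\bar\alpha}\langle f_{u_1,\bar\alpha},b\rangle=\langle\alpha^\star,b\rangle$. By (2), $J_{V_{lb}}=\max_{\bar\alpha}H$, so $J_{V_{lb}}$ has a saddle point with the same value. The strategy $u_1^{ub}$ exists because $\inf_{u_2}J_{V_{ub}}(\cdot,u_2)$, an infimum of linear functions, is upper semicontinuous on a simplex.

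Optimality of the two strategies gives
$$y^\star\le J_{V_{ub}}(u_1^{ub},u_2^{lb}),\qquad\langle\alpha^\star,b\rangle\ge J_{V_{lb}}(u_1^{ub},u_2^{lb}).$$
Subtracting, $G'(b)\le y^\star-\langle\alpha^\star,b\rangle\le\beta\sum_cP_cG(b^c)$. $\square$

**Proof of Lemma 3.** *Lower bound.* We claim that every $\alpha\in\Gamma$ lies below a member of $W$. This holds for $\alpha_0$. It passes to convex combinations by Lemma 1(c), and to backups by monotonicity and Lemma 1(b). It survives lowering values to $L$. So it holds for $\alpha^\star$, and Lemma 1(a) gives $V_{lb}\le V^\star$.

*Upper bound.* If $g$ satisfies (4), then $\langle g,b\rangle\le\sum_i\lambda_i\langle g,b_i\rangle+K_{ub}(b,\sum_i\lambda_ib_i)$ for every $\lambda$. Hence, among beliefs with a given observation,
$$\langle g,b_i\rangle\le y_i\text{ for all stored points}\quad\Longrightarrow\quad\langle g,b\rangle\le V_{ub}(b)\text{ for all }b. \tag{7}$$
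By Lemma 1(a), it suffices to show that every $w\in W$ always satisfies the premise. This is true initially. Suppose it is true before $\mathit{Update}(b)$, and write $w=f_{u_1,\bar w}$ on the set $S^z$ carrying $b$. Apply (3), then (2), and then (7) to each $w^c$:
$$\langle w,b\rangle=\min_{u_2}H(u_1,\bar w,u_2)\le\inf_{u_2}J_{V_{ub}}(u_1,u_2)\le y^\star.\qquad\square$$

**Proof of Lemma 4.** Let $G_n$ be the gap after $n$ updates. Updates only enlarge $\Gamma$ and $\Upsilon$, and $K_{ub}$ is bounded. With Lemma 3, this gives $0\le G_{n+1}\le G_n\le M$ for some constant $M>0$.

A call $\mathit{Explore}(b,t)$ begins only when the current gap at $b$ exceeds $\rho(t)$. Since $\rho(t)\to\infty$, the depths of calls are bounded. Suppose that there are infinitely many trials.

Among beliefs with a given observation, $V_{lb}$ is 1-Lipschitz for $K_{ub}$ by (4), and $V_{ub}$ is 1-Lipschitz by the triangle inequality. A bounded monotone sequence of 2-Lipschitz functions converges uniformly on a totally bounded set, as one sees by taking finite nets. There are finitely many observations, so
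$$\sup\nolimits_{R(t,p)}(G_n-G_{n+1})\to0\qquad\text{for all }t\ge0,\ p>0. \tag{8}$$

Give each call the weight of the sequence of posteriors leading to it in its trial. Let $t$ be the greatest depth at which, for some $p>0$, infinitely many calls have weight at least $p$. It exists because depth $0$ qualifies. Consider these calls. For each, let $b$ be its belief and $n$ the number of updates made before it. As $n\to\infty$ along these calls, three estimates hold for every branch $c$.

1. $G_n(b)-G_{n+1}(b)\to0$. This follows from (8), since $b\in R(t,p)$.
2. $P_c\big(G_n(b^c)-G_{n+1}(b^c)\big)\to0$. Indeed, fix $q>0$. If $P_c<q$, the expression is at most $qM$. Otherwise $b^c\in R(t+1,pq)$ and (8) applies.
3. $\limsup P_c\big(G_{n+1}(b^c)-\rho(t+1)\big)\le0$. Otherwise the largest $e_c$ exceeds some $q>0$ infinitely often. Each time, the chosen branch has probability at least $q/M$ and is explored. This gives infinitely many calls at depth $t+1$ of weight at least $pq/M$, contrary to the choice of $t$.

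Combining them,
$$\begin{aligned}
\rho(t)<G_n(b)&=G_{n+1}(b)+o(1)&&\text{by estimate 1}\\
&\le\beta\sum\nolimits_cP_c\,G_n(b^c)+o(1)&&\text{by Lemma 2}\\
&=\beta\sum\nolimits_cP_c\,G_{n+1}(b^c)+o(1)&&\text{by estimate 2}\\
&\le\beta\rho(t+1)+o(1)&&\text{by estimate 3.}
\end{aligned}$$
This contradicts $\beta\rho(t+1)=\rho(t)-\eta$. $\square$

**Proof of Theorem 1.** Validity is Lemma 3. Let $Q(s,\cdot)=\sum_{a\in A}\delta(s,a)$. Under any stage strategies, $P_c\,b^c\le bQ$ as measures. By induction, every belief in $R(t,p)$ is dominated by the finite measure $m=p^{-1}b^{init}Q^t$.

If $b^{init}$ is discrete, then finite branching makes $m$ discrete. The beliefs dominated by $m$ then form a compact set in total variation: any sequence has a subsequence converging at each atom of $m$, and dominated convergence applies. By continuity of $K_{ub}$, this set is totally bounded under $K_{ub}$. Lemma 4 gives termination, and the loop condition gives (5). $\square$

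**Proof of Lemma 5.** A backup of $k$-flat functions is $(k+1)$-flat. To see this, fix $a$ and take two states in one region of $\Phi_{k+1}$. They have the same reward and send the same mass to each region of $\Phi_k$. On such a region, $s'\mapsto\alpha^{a_1,z(s')}(s')$ varies by at most $\beta^k(U-L)$, because $z$ is constant there. So the bracketed terms in Definition 1 differ by at most $\beta^{k+1}(U-L)$. Averaging over $a_1$ and minimising over $a_2$ preserve this bound.

Every function in $\mathcal B$ is $0$-flat, so Lemma 1(b) and induction on $k$ give $W\subseteq\mathcal B_\Phi$. The set $\mathcal B_\Phi$ also contains $L$. It is closed under convex combinations, backups, and resetting to $L$ on regions of $\Phi_P$. Hence it always contains $\Gamma$, and the pseudometric $K_\Phi$ is admissible.

For (6), let $g\in\mathcal B_\Phi$, and let $g_k$ equal the infimum of $g$ on each region of $\Phi_k$. The function $g-g_k$ takes values in $[0,\beta^k(U-L)]$, which gives the first term. The function $g_k\in\mathcal B$ is constant on these regions, which gives the second. $\square$

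**Proof of Theorem 2.** For each $k$, the vectors $(b(\phi))_{\phi\in\Phi_k}$ lie in a finite-dimensional simplex. Since $\beta^k\to0$, (6) shows that all of $S_B$ is totally bounded under $K_\Phi$. Lemmas 3, 4 and 5 and the loop condition give the result. $\square$

## B Details of the Non-Terminating Instance

**Proof of Theorem 3.** The regions of $\Phi_P$ are the three copies of $[0,1]$, and the regions of any FCP are intervals. The environment maps are deterministic with finitely many affine pieces, and the rewards are step functions. So [10, Assumption 1] holds.

Under $\nu$, the $h_n$ are independent uniform signs, and $h_n(1-x)=-h_n(x)$ almost surely. Let $\mu_n$ be $\nu$ conditioned on $\{h_n=1\}$. The map $F$ sends $\mu_n$ to $\mu_{n-1}$ for $n\ge1$, and sends both $\mu_0$ and $\nu$ to $\nu$.

*Values.* Since $2+h_0-\frac12h_1>0$, always playing $1$ is a dominant strategy, so the game is determined. The discounted rewards in $\mathit{shift}$ telescope, and for every $\mu\in\mathbb P([0,1])$,
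$$V^\star(\mathit{shift},\mu)=4+\langle h_0,\mu\rangle\in[3,5],\qquad V^\star(\mathit{sink},\mu)=0,\qquad V^\star(\mathit{start},\mu)=\tfrac{60}{32}.$$

*Lower bounds.* On $\mathit{shift}$ and $\mathit{sink}$, the initial function is a constant $\kappa\in\{-7,0\}$. An update in one local state produces a function equal to $L$ in the other two. On $\mathit{shift}$, put
$$\alpha_n=4+h_0-2^{-n}(4-\kappa+h_n).$$
This equals $\kappa$ for $n=0$, and
$$\alpha_{n+1}=2+h_0-\tfrac12h_1+\tfrac12\,\alpha_n\circ F,\qquad \alpha_{n+1}-\alpha_n=2^{-n-1}(4-\kappa+2h_n-h_{n+1})>0.$$
By induction, after $n$ updates in $\mathit{shift}$, the pointwise largest member of $\Gamma$ there is $\alpha_n$. Indeed, at any belief in $\mathit{shift}$, a maximising backup must use action $1$ and continuation $\alpha_n$, so it produces $\alpha_{n+1}$.

*Invariant.* At the beginning of a trial, let $n$ be the number of updates made so far in $\mathit{shift}$. We claim that no update has been made in $\mathit{sink}$, and that every update in $\mathit{shift}$ was at one of $\nu,\mu_0,\dots,\mu_{n-1}$. This holds before the first trial. Assume it holds before the current one.

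The lower bound is constant in $\mathit{sink}$, so at the initial belief
$$J_{V_{lb}}(u_1,u_2)=\mathrm{const}+\tfrac{15}{32}\,\mathbb E\big[\alpha_n(x')-h_0(x')\big]=\mathrm{const}'-\tfrac{15}{32}\,2^{-n}\,\mathbb E[h_n(x')].$$
Every optimal $u_2^{lb}$ therefore makes $h_n(x')=1$ almost surely. The posterior of $x'$ on each branch is $\mu_n$.

Let $X$ be the finite set of environment states occurring in the initial particle-based points of $\Upsilon$. On $\mathit{shift}$, let $g=7$ on $\{h_n=1\}\setminus X$ and $g=-7$ elsewhere. Then $\langle g,b_i\rangle\le y_i$ at the initial points. At each point added in $\mathit{shift}$, independence gives $\langle g,b_i\rangle=0<3\le y_i$. By (7), $V_{ub}(\mathit{shift},\mu_n)\ge7$, so
$$G(\mathit{shift},\mu_n)\ge7-5=2.$$
Every gap is at most $U+(U-L)-L=28$, and $0<\rho(1)<\frac18$. Hence, for each $a_1$,
$$e_{(a_1,\mathit{shift})}\ge u_1^{ub}(a_1)\cdot\tfrac{15}{16}\cdot\tfrac{15}{8}=\tfrac{225}{128}\,u_1^{ub}(a_1),\qquad e_{(a_1,\mathit{sink})}\le u_1^{ub}(a_1)\cdot\tfrac{28}{16}=\tfrac{224}{128}\,u_1^{ub}(a_1).$$
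So the trial enters $\mathit{shift}$. It makes at least one update there, and visits only $\mu_n$ and its images under iterates of $F$. This preserves the invariant.

*The initial gap.* Only the initial points are ever stored in $\mathit{sink}$. Applying (7) with $g=7$ off $X$ and $g=-7$ on $X$ gives $V_{ub}(\mathit{sink},\mu)\ge7$ for every atomless $\mu$. Under any $u_2$, the law of $x'$ is dominated by $2\nu$, so it is atomless. Using $V_{ub}\ge V^\star$ in $\mathit{shift}$, every value added at the initial belief satisfies
$$y^\star\ge\tfrac{60}{32}+\tfrac12\cdot\tfrac1{16}\cdot7=\tfrac{67}{32}.$$
Finally, apply (7) in $\mathit{start}$, with $g=\frac{67}{32}$ off $X$ and $g=-7$ on $X$. It gives $V_{ub}(b^{init})\ge\frac{67}{32}$ at all times, while $V_{lb}(b^{init})\le\frac{60}{32}$. The gap never falls below $\frac7{32}>\varepsilon$, so the algorithm never stops. $\square$
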